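\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RV}{\mathcal{RV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{Example}{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\begin{frontmatter}
\title{A short proof of the consistency of Functional Extreme-PLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A short and elementary proof is given of the consistency theorem of Girard and Pakzad for the Functional Extreme-PLS estimator. Up to a grid term, the estimation error is at most twice a ratio of two sums carrying the same weights. This ratio is bounded by a single conditional expectation given the responses, in which the weights cancel. Neither a limit theorem for tail-moments nor the law of the sample given an order statistic is needed. The argument also yields a faster rate, which cannot be improved in general, and it dispenses with the second-order, von Mises and differentiability conditions and with every growth restriction on the test function.
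\end{abstract}
\end{frontmatter}

\section{Introduction}

Partial Least Squares (PLS) reduces the dimension of a covariate $X$ by retaining the directions that covary most with a response $Y$. The method goes back to \citet{Wold1975}, and its functional version to \citet{Preda2005}. When only the large values of $Y$ matter, the covariance may be computed above a high threshold. This leads to the Extreme-PLS method of \citet{Bousebata2023}, analyzed there under an inverse single-index model with a heavy-tailed response. Shrinkage versions are due to \citet{Arbel2024}, while missing and dependent data are treated by \citet{GP2025}. In these three works, the theory concerns a finite-dimensional covariate and a deterministic threshold.

The functional version of the method (FEPLS) is due to \citet{GP2024}. The covariate is then a curve recorded on a grid, and the threshold is the $k$-th largest of $n$ responses. Their main result, Theorem~1, gives a rate of convergence for the estimated index. Its proof splits an empirical tail-moment into a signal part and a noise part, and compares each with a population tail-moment. The signal part requires the limit theorem of \citet[Theorem~2]{Stupfler2019}, and hence second-order regular variation. The noise part requires the joint law of the sample given an order statistic, second-moment identities for Bochner integrals and asymptotics of tail-moments. Altogether, six lemmas and two propositions are involved.

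It is shown below that the two parts need not be evaluated separately, since only their ratio matters. Given the responses, this ratio has a fixed denominator, and its mean is at most a constant divided by the smallest value of the link function above the threshold. All that is required of the noise is that its norm have a bounded conditional mean given $Y$, and this follows from the noise condition of \citet{GP2024} read at one fixed sample size. Their theorem is thereby recovered in full, with a faster rate and from only part of its assumptions. The tools are the Markov and Chebyshev inequalities and two textbook facts on regularly varying functions.

Section~\ref{sec-theo} recalls the model. Section~\ref{sec-inf} defines the estimator, states the results and relates them to earlier work. Complete proofs are given in \ref{sec-proofs}.

\section{Theoretical framework}\label{sec-theo}

The setting and notation follow \citet{GP2024}. The norm of $H=L^2([0,1])$ is written $\|\cdot\|$ and the supremum norm $\|\cdot\|_\infty$. The H\"older space $\mathcal{C}^{0,\alpha}$ consists of the functions $x:[0,1]\to\R$ for which
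\[
\|x\|_{0,\alpha}:=\|x\|_\infty+\sup_{s\ne t}\frac{|x(s)-x(t)|}{|s-t|^\alpha}<+\infty .
\]

\begin{defn}[$\RV_\theta$]
A measurable function $V$, positive near $+\infty$, belongs to $\RV_\theta$ if $V(tx)/V(t)\to x^\theta$ as $t\to+\infty$, for each $x>0$.
\end{defn}

Two standard facts are used, see \citet[Proposition~1.3.6 and Theorem~1.5.3]{BGT}. If $V\in\RV_\theta$, then, as $x\to+\infty$, one has $V(x)=x^{\theta+o(1)}$ and
\begin{equation}\label{eq:mono}
\inf_{y\ge x}V(y)\sim V(x)\ \text{ if }\theta>0,\qquad
\sup_{y\ge x}V(y)\sim V(x)\ \text{ if }\theta<0 .
\end{equation}

The pair $(X,Y)\in H\times\R$ follows the inverse single-index model
\begin{equation}\label{eq:model}
X=g(Y)\beta+\eps,\qquad \|\beta\|=1,\qquad \beta\in\mathcal{C}^{0,\alpha_b},\quad \alpha_b\in(0,1].
\end{equation}
The noise $\eps$ has continuous paths; it may depend on $Y$ and need not be centered. The link function $g:\R\to[0,+\infty)$ and the tail quantile function $U(t):=\inf\{y:\p(Y\le y)\ge 1-1/t\}$ satisfy
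\begin{equation}\label{hyp:rv}
g\in\RV_\kappa,\qquad U\in\RV_\gamma,\qquad \kappa>0,\quad\gamma>0 .
\end{equation}
Finally, a \emph{test function} is any measurable $\vfi:\R\to[0,+\infty)$ which is positive near $+\infty$.

\section{Inference and consistency}\label{sec-inf}

Let $(X_i,Y_i)_{i\ge1}$ be an i.i.d.\ sequence distributed as $(X,Y)$, with noises $\eps_i$, and let $Y_{n-k+1,n}$ be the $k$-th largest of $Y_1,\dots,Y_n$. Throughout, the integers $k=k_n$ and $N=N_n$ and the levels $y_{n,k}$ are deterministic, with
\[
k\to+\infty,\qquad k/n\to0,\qquad N\to+\infty,\qquad y_{n,k}\sim U(n/k).
\]
The curves are recorded at deterministic points $t_j\in I_j$, where the intervals $I_1,\dots,I_N$ form a partition of $[0,1]$ and, for a fixed constant $c_0$,
\begin{equation}\label{hyp:grid}
\max_{1\le j\le N}|I_j|\le c_0/N .
\end{equation}
With $\Pi_Nx:=\sum_{j=1}^Nx(t_j)1_{I_j}$ and $\tilde X_i:=\Pi_NX_i$, the FEPLS estimator is
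\[
\tilde\beta_\vfi(y):=\frac{\hat m_{\tilde X\vfi(Y)}(y)}{\|\hat m_{\tilde X\vfi(Y)}(y)\|},
\qquad
\hat m_{\tilde X\vfi(Y)}(y):=\frac1n\sum_{i=1}^n\tilde X_i\,\vfi(Y_i)1_{\{Y_i\ge y\}} ,
\]
an arbitrary unit vector being used if the denominator vanishes. The assumption on the noise is
\begin{equation}\label{hyp:noise}
\limsup_{n\to+\infty}\ \sup_{y\ge0}\ \E\big(\|\eps_1\|_\infty\mid Y_{n-k+1,n}=y\big)<+\infty ,
\end{equation}
where an essential supremum with respect to the law of $Y_{n-k+1,n}$ is sufficient. It is weaker than the original condition, recalled in \eqref{hyp:noiseGP} below.

\subsection{Consistency under the inverse single-index model}

\begin{theorem}\label{th:main}
Under \eqref{eq:model}--\eqref{hyp:noise}, for every test function $\vfi$,
\[
\|\tilde\beta_\vfi(Y_{n-k+1,n})-\beta\|=O_\p\Big(\frac1{g(y_{n,k})}\vee N^{-\alpha_b}\Big)\xrightarrow[n\to+\infty]{\p}0 .
\]
\end{theorem}

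The original theorem is a special case. It is expressed in terms of
\[
\delta_{n,k}:=\frac{(n/k)^{1/q}}{g(y_{n,k})}\ \ge\ \frac{1}{g(y_{n,k})} .
\]

\begin{cor}[{\citealp[Theorem~1]{GP2024}}]\label{cor:GP}
Assume \eqref{eq:model} and \eqref{hyp:grid}, with $g\in\RV_\kappa$, $\kappa>0$, and $\vfi\in\RV_\tau$, $\tau\in\R$. Suppose further that:
\begin{itemize}
\item[(a)] $U$ is second-order regularly varying with parameters $\gamma\in(0,1)$, $\rho\le0$ and auxiliary function $A$, with $\sqrt k\,A(n/k)=O(1)$, and $Y$ has a density in $\RV_{-1/\gamma-1}$;
\item[(b)] $\vfi$ and $g$ are of class $C^1$ near $+\infty$, and $t(\vfi g)'(t)/(\vfi g)(t)\to\tau+\kappa$;
\item[(c)] for some $q>2$ and $\alpha_e>0$,
\begin{equation}\label{hyp:noiseGP}
\limsup_{n\to+\infty}\ \sup_{y\ge0}\ \E\big(\|\eps_1\|_{0,\alpha_e}^q\mid Y_{n-k+1,n}=y\big)<+\infty ;
\end{equation}
\item[(d)] $0<2(\kappa+\tau)\gamma<1$ and $q\kappa\gamma>1$.
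\end{itemize}
Then $\|\tilde\beta_\vfi(Y_{n-k+1,n})-\beta\|=O_\p(\delta_{n,k}\vee N^{-\alpha_b})$, and $\delta_{n,k}\vee N^{-\alpha_b}\to0$.
\end{cor}

\begin{Remark}[On the assumptions]
Of (a), Theorem~\ref{th:main} retains only the first-order consequence $U\in\RV_\gamma$, and it uses neither (b) nor (d). In particular, the choices $\vfi\equiv1$ and $\vfi(y)=y\vee0$ are admissible for all $\gamma$ and $\kappa$, and ties among the responses are allowed.
\end{Remark}

\begin{Remark}[Comparison with earlier arguments]
The splitting into signal and noise, the bound on $\|\Pi_N\beta-\beta\|$ and the inequality for normalized vectors used in Lemma~\ref{lem:path} all appear in \citet[Propositions~3 and~4]{GP2024}; the last one is classical \citep{MS1958}. Conditioning on all the responses is the usual device for concomitants of order statistics \citep{Bhat1974}. The simplification comes from leaving the noise-to-signal ratio intact, and from Lemma~\ref{lem:noise}, which turns \eqref{hyp:noise} into a condition on a single observation. An implication in the opposite direction is used in the proof of \citet[Proposition~2]{GP2024}.
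\end{Remark}

\begin{Remark}[Rate of convergence]
Theorem~\ref{th:main} improves the statistical term $\delta_{n,k}$ by the factor $(k/n)^{1/q}$. For a linear link and a Pareto response, this term becomes $(k/n)^\gamma$. The same order is obtained by \citet[Corollary~1]{BT2026} for a scalar causal slope estimated from extreme observations. The next example shows that it is attained.
\end{Remark}

\begin{Example}
Let $\p(Y>y)=y^{-1/\gamma}$ and $g(y)=y$ for $y\ge1$, with $\gamma\in(0,1)$ and $y_{n,k}=(n/k)^\gamma$. Take $\vfi\equiv1$, $\beta\equiv1$, the deterministic noise $\eps(t)=\sqrt2\cos(2\pi t)$, and the midpoints of $N\ge3$ intervals of equal length. Then $\beta$ and $\Pi_N\eps$ are orthonormal, and the estimator is the normalization of $\bar Y\beta+\Pi_N\eps$, where $\bar Y\ge1$ is the mean of the $k$ largest responses. Its distance to $\beta$ is thus at least $(1+\bar Y^2)^{-1/2}\ge1/(2\bar Y)$. Moreover,
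\[
\E(\bar Y)\le y_{n,k}+\frac nk\,\E\big((Y-y_{n,k})_+\big)=\frac{y_{n,k}}{1-\gamma}.
\]
By Markov's inequality, the error is at least $(1-\gamma)/(4g(y_{n,k}))$ with probability at least $1/2$, however fine the grid.
\end{Example}

\subsection{A variant under an unconditional moment assumption}

The following complement is not needed for the results above. It shows that the rate $\delta_{n,k}$ only requires a finite $q$-th moment of the noise, which is the type of condition used by \citet{Arbel2024} and \citet{GP2025}.

\begin{Prop}\label{prop:moment}
Assume \eqref{eq:model}--\eqref{hyp:grid} and $\E(\|\eps\|_\infty^q)<+\infty$ for some $q\ge1$. If $\vfi\in\RV_\tau$ with $0<\tau+\kappa<q\kappa$, then $\|\tilde\beta_\vfi(Y_{n-k+1,n})-\beta\|=O_\p(\delta_{n,k}\vee N^{-\alpha_b})$.
\end{Prop}

\begin{Remark}[A second route to Corollary~\ref{cor:GP}]
Condition (d) gives $0<\tau+\kappa<1/(2\gamma)<q\kappa$. Besides, for $k<n$, the event $\{Y_{n-k+1,n}\ge0\}$ contains $\{Y_2\ge0,\dots,Y_n\ge0\}$, which has positive probability and is independent of $\eps_1$. Hence \eqref{hyp:noiseGP} implies $\E(\|\eps\|_{0,\alpha_e}^q)<+\infty$, and in particular the continuity of the paths required in \eqref{eq:model}. Proposition~\ref{prop:moment} therefore also applies under the original assumptions.
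\end{Remark}

\appendix
\section{Technical results}\label{sec-proofs}

The noise and the threshold are dealt with in \ref{sub:prelim}, a pathwise bound on the error is given in \ref{sub:emp}, and the results of Section~\ref{sec-inf} are deduced in \ref{sub:cons}. Conditions \eqref{eq:model}--\eqref{hyp:grid} are in force, and the notation is
\[
e_i:=\|\eps_i\|_\infty,\qquad T_n:=Y_{n-k_n+1,n},\qquad u_n:=3^{-\gamma}y_{n,k},\qquad \Omega_n:=\{T_n\ge u_n\}.
\]
Since $u_n\to+\infty$, one may take $n$ so large that $u_n\ge0$ and that $\vfi$ and $g$ are positive on $[u_n,+\infty)$. Let $h(y):=\E(e_1\mid Y_1=y)\in[0,+\infty]$. The observations being i.i.d.,
\begin{equation}\label{eq:cond}
\E(e_i\mid Y_1,\dots,Y_m)=h(Y_i)\quad\text{a.s.},\qquad\text{for all }1\le i\le m .
\end{equation}

\subsection{Preliminaries}\label{sub:prelim}

\begin{lem}\label{lem:noise}
Under \eqref{hyp:noise}, there is a constant $M<+\infty$ such that $h(Y)\le M$ a.s.\ on $\{Y\ge0\}$.
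\end{lem}

\begin{proof}
By \eqref{hyp:noise}, one may fix a sample size $m$ and a constant $C$ such that $\E(e_1\mid T_m)\le C$ a.s.\ on $\{T_m\ge0\}$. Set $M:=mC$, $B:=\{y\ge0:h(y)>M\}$ and $D:=\{Y_1=T_m\in B\}$. Since $T_m$ is one of $Y_1,\dots,Y_m$, independence and symmetry give
\begin{equation}\label{eq:sym}
\p(Y\in B)^m\le\p(T_m\in B)\le m\,\p(D).
\end{equation}
The event $D$ depends on $Y_1,\dots,Y_m$ only, so that, by \eqref{eq:cond} and \eqref{eq:sym},
\[
\E\big(h(Y_1)1_D\big)=\E(e_11_D)\le\E\big(e_11_{\{T_m\in B\}}\big)\le C\,\p(T_m\in B)\le M\,\p(D).
\]
But $h(Y_1)>M$ on $D$. Hence $\p(D)=0$, and \eqref{eq:sym} yields $\p(Y\in B)=0$.
\end{proof}

\begin{lem}\label{lem:threshold}
For $n$ large enough, $\p(\Omega_n^c)\le2/k$.
\end{lem}

\begin{proof}
Since $U(n/(2k))\sim2^{-\gamma}y_{n,k}$, one eventually has $u_n<U(n/(2k))$, and then $\p(Y\ge u_n)\ge2k/n$ by definition of $U$. The count $K:=\sum_{i=1}^n1_{\{Y_i\ge u_n\}}$ is thus binomial with mean $\mu\ge2k$ and variance at most $\mu$. By Chebyshev's inequality,
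\[
\p(\Omega_n^c)=\p(K<k)\le\p(|K-\mu|>\mu/2)\le4/\mu\le2/k.\qedhere
\]
\end{proof}

\subsection{Empirical tail-moments}\label{sub:emp}

Let $w_i:=\vfi(Y_i)1_{\{Y_i\ge T_n\}}$ and $G_n:=\sum_{i=1}^nw_i\,g(Y_i)$, which is positive on $\Omega_n$. The noise-to-signal ratio is
\[
R_n:=\frac{\sum_{i=1}^nw_i\,e_i}{\sum_{i=1}^nw_i\,g(Y_i)}\ \text{ on }\Omega_n,\qquad R_n:=0\ \text{ on }\Omega_n^c .
\]

\begin{lem}\label{lem:path}
On $\Omega_n$, one has $\|\tilde\beta_\vfi(T_n)-\beta\|\le2\|\beta\|_{0,\alpha_b}(c_0/N)^{\alpha_b}+2R_n$.
\end{lem}

\begin{proof}
By \eqref{eq:model} and the linearity of $\Pi_N$, the estimator is the normalization of
\[
v:=\frac1{G_n}\sum_{i=1}^nw_i\tilde X_i=\Pi_N\beta+\frac1{G_n}\sum_{i=1}^nw_i\,\Pi_N\eps_i .
\]
Since $\|\beta\|=1$, one has $\|\tilde\beta_\vfi(T_n)-v\|=\big|1-\|v\|\big|\le\|v-\beta\|$, also when $v=0$. Together with $\|\Pi_N\eps_i\|\le e_i$, this gives
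\[
\|\tilde\beta_\vfi(T_n)-\beta\|\le2\|v-\beta\|\le2\|\Pi_N\beta-\beta\|+2R_n .
\]
Finally, $|\beta(t_j)-\beta(t)|\le\|\beta\|_{0,\alpha_b}(c_0/N)^{\alpha_b}$ for all $t\in I_j$, by \eqref{hyp:grid}.
\end{proof}

\subsection{Consistency}\label{sub:cons}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The event $\Omega_n$ and the weights $w_i$ depend on the responses only. On $\Omega_n$, every index with $w_i>0$ satisfies $Y_i\ge u_n\ge0$. Hence, by \eqref{eq:cond} and Lemma~\ref{lem:noise}, almost surely on $\Omega_n$,
\[
\E(R_n\mid Y_1,\dots,Y_n)=\frac{\sum_{i=1}^nw_i\,h(Y_i)}{\sum_{i=1}^nw_i\,g(Y_i)}\le\frac{M}{\inf_{y\ge u_n}g(y)} .
\]
By \eqref{eq:mono}, $\inf_{y\ge u_n}g(y)\sim g(u_n)\sim3^{-\gamma\kappa}g(y_{n,k})\to+\infty$. Thus $\E(R_n)=O(1/g(y_{n,k}))$, and $R_n=O_\p(1/g(y_{n,k}))$ by Markov's inequality. The result follows from Lemmas~\ref{lem:threshold} and~\ref{lem:path}.
\end{proof}

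\begin{proof}[Proof of Corollary~\ref{cor:GP}]
Condition (a) implies $U\in\RV_\gamma$, and $\vfi\in\RV_\tau$ is a test function. Condition \eqref{hyp:noiseGP} implies \eqref{hyp:noise}, because $\|\eps_1\|_\infty\le1+\|\eps_1\|_{0,\alpha_e}^q$. Theorem~\ref{th:main} therefore applies, and
\[
1/g(y_{n,k})\le\delta_{n,k}=(n/k)^{1/q-\kappa\gamma+o(1)}\to0,
\]
since $q\kappa\gamma>1$.
\end{proof}

The proof of the original theorem is now complete. Only the complement remains.

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
On $\Omega_n$, the ratio $R_n$ is the average of the $e_i/g(Y_i)$ over $J:=\{i\le n:Y_i\ge T_n\}$, with probability weights $(\vfi g)(Y_i)/G_n$. Jensen's inequality and $|J|\ge k$ give
\[
R_n^q\le\frac{\sum_{i\in J}(\vfi g^{1-q})(Y_i)\,e_i^q}{\sum_{i\in J}(\vfi g)(Y_i)}
\le\frac{\sup_{y\ge u_n}(\vfi g^{1-q})(y)}{\inf_{y\ge u_n}(\vfi g)(y)}\cdot\frac1k\sum_{i=1}^ne_i^q .
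\]
The indices of $\vfi g^{1-q}$ and $\vfi g$ are $\tau+\kappa-q\kappa<0$ and $\tau+\kappa>0$, so that, by \eqref{eq:mono}, the first factor on the right is equivalent to $g(u_n)^{-q}$. Hence $\E(R_n^q)=O\big(g(y_{n,k})^{-q}\,n/k\big)=O(\delta_{n,k}^q)$. Markov's inequality and Lemmas~\ref{lem:threshold} and~\ref{lem:path} conclude.
\end{proof}

\end{document}
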